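# Optimal Best Arm Identification with Unknown Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which error exponents can be achieved in best-arm identification by strategies that do not know their budget. The result holds for any number of arms in any one-parameter exponential family. It extends to every identification problem, structured or not, in which exactly one of finitely many answers is correct. A new lower bound, taken at the times when the recommendation changes, gives a two-stage min-max condition. The 'Separate-and-Sample' strategy achieves every exponent that meets this condition. Knowing the budget improves the exponents by a factor of at most 2, and we show that this factor is sharp.

## 1. Introduction

In a multi-armed bandit model, an agent faces $K$ distributions, called *arms*, with unknown means $\mu=(\mu_1,\dots,\mu_K)$. In round $t$ it selects an arm $A_t$ and observes a fresh sample $X_t$ from it. Best arm identification, which goes back to ranking and selection (Bechhofer, 1954), asks for the arm $a^*(\mu)$ with the largest mean. Let $\mathcal F_t$ be generated by $X_1,\dots,X_t$ and an independent random seed. A strategy consists of:

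- a *sampling rule* $(A_t)_t$, with $A_t$ being $\mathcal F_{t-1}$-measurable;
- a *decision rule* $(\hat a_t)_t$, with $\hat a_t$ being $\mathcal F_t$-measurable.

When the agent may choose when to stop, Garivier and Kaufmann (2016) identified the asymptotic complexity of the problem and matched it with the Track-and-Stop strategy. When it may not, the quantity of interest is the probability of error at time $t$. We say that a strategy *achieves* a positive function $\Gamma$ if, for every model $\mu$,
$$\liminf_{t\to\infty}\ -\frac1t\log\mathbb P_\mu\big(\hat a_t\ne a^*(\mu)\big)\ \ge\ \Gamma(\mu).$$
With a *known budget*, a different strategy may be used for each $t$. With an *unknown budget*, also called the anytime setting, one strategy must serve for all $t$. Unless stated otherwise, 'achievable' refers to the anytime setting.

Garivier and Kaufmann ended their paper with a conjecture on the probability of error. It involves the exponent $T_*(\mu)^{-1}$ of the best static allocation for $\mu$ (Glynn and Juneja, 2004). It has since become clear that, in general, this exponent cannot be achieved on all models at once (Carpentier and Locatelli, 2016; Degenne, 2023; Goldberger, 2026). What is gained on one model is paid for on others. The aim of this paper is to describe the whole set of achievable functions $\Gamma$.

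Many strategies achieve particular exponents, with a known budget (Audibert et al., 2010; Karnin et al., 2013; Wang et al., 2023) or without (Zhao et al., 2023). Given a measure of difficulty $H$, Komiyama et al. (2022) bounded the largest achievable multiple of $1/H$ by the value of a one-shot game. For a known budget, they matched a sharper bound, which is a limit of games with an unbounded number of stages. Komiyama et al. (2026) showed that half of the one-shot value can be approached, and gave an anytime strategy for Gaussian arms that is optimal up to a universal constant. For Gaussian arms and the sum of inverse squared gaps, Khair and Komiyama (2026) reach $11/12$ of the optimal rate with a known budget. A similar gap exists in the testing problem of Chernoff (1959) with a fixed sample size: Nitinawarat et al. (2013) obtain the optimal exponent for two hypotheses, and only bounds beyond.

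Our first result is a new necessary condition. For best arm identification it implies that $c/H$ can be achieved only if $c$ is at most
$$R^*(H)=\inf_{\lambda}\ \max_{w}\ \inf_{\lambda':\,a^*(\lambda')\ne a^*(\lambda)}\ \max_{\alpha,\,w'}\ \inf_{\mu}\ H(\mu)\sum_{a=1}^K\Big[\alpha\, w_a\,d(\lambda_a,\mu_a)+(1-\alpha)\,w'_a\,d(\lambda'_a,\mu_a)\Big].\tag{1}$$
Here $\lambda,\lambda',\mu$ are models with a unique best arm, $w,w'$ are proportions of draws, $\alpha\in[0,1]$, and $d$ is the Kullback-Leibler divergence.

Our second result is that the condition is sufficient, with no regularity assumption on $\Gamma$. In particular, (1) is the exact optimal rate for every $H$. Although misleading data may drift in arbitrary ways, only those with a single change point limit the performance. The strategy, which we call Separate-and-Sample, solves one convex program in dimension $2K$ per answer and per round. Both results are proved for arbitrary sets of models, and so they also cover linear bandits, top-$m$ identification, game trees and finite active hypothesis testing.

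Section 2 gives the lower bound, the characterization and some particular cases. Section 3 describes the strategy, which is tuned in Section 4 and analyzed in Section 5. Section 6 compares known and unknown budgets. The remaining proofs are in the Appendix.

## 2. Lower Bounds on the Probability of Error

Since Lai and Robbins (1985), bandit lower bounds have relied on changes of distribution. Komiyama et al. (2022) use distributions that vary with time, and evaluate the likelihood ratio at the horizon. We evaluate it at a *switch*, that is, at a time $s$ such that $\hat a_s\neq\hat a_{s-1}$. One of these two decisions is wrong whatever the model is. A late switch must therefore be unlikely under *all* models at once.

The arms have densities $\exp(\theta x-b(\theta))$ with respect to a measure $\xi$. The parameter $\theta$ ranges over an open interval $\Theta$, on which $b$ is smooth and $\ddot b>0$. The means range over $I=\dot b(\Theta)$, and $\theta(m)$ denotes the parameter with mean $m$. The divergence between the laws with means $m$ and $m'$ is
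$$d(m,m')=b(\theta(m'))-b(\theta(m))-m\big(\theta(m')-\theta(m)\big).$$
We write $\Sigma_K$ for the simplex, $N(t)$ for the vector of numbers of draws up to time $t$, and
$$D_w(\lambda,\mu)=\sum_{a=1}^K w_a\,d(\lambda_a,\mu_a).$$

### 2.1 General Lower Bound

An *identification problem* is an arbitrary set of models $\mathcal S\subset I^K$, together with a map $a^*$ from $\mathcal S$ onto a finite set $\mathcal J$ of at least two answers. The decisions $\hat a_t$ take values in $\mathcal J$. In best arm identification, $\mathcal S$ is the set of vectors with a unique largest coordinate. Fix a function $\Gamma:\mathcal S\to(0,\infty)$.

**Definition 1.** The function $\Gamma$ satisfies the *switching condition* if there are sets $U_j\subset I^K$ and maps $w^j:U_j\to\Sigma_K$, for $j\in\mathcal J$, with the following properties.

1. The union $U=\bigcup_jU_j$ is dense in $I^K$, and $U_j\cap\mathcal S=\{\mu\in\mathcal S:a^*(\mu)=j\}$.
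2. For all $j$, $\lambda\in U_j$ and $\lambda'\in U\setminus U_j$, there exist $\alpha\in[0,1]$ and $w'\in\Sigma_K$ such that, with $w=w^j(\lambda)$,
$$\forall\mu\in\mathcal S,\qquad\alpha D_w(\lambda,\mu)+(1-\alpha)D_{w'}(\lambda',\mu)\ \ge\ \Gamma(\mu).\tag{2}$$

**Theorem 2.** *Every achievable function satisfies the switching condition.*

The condition reads as follows. The data first look like $\lambda$, and the strategy answers $j$ while drawing the arms in proportions $w$. Then the data start to look like $\lambda'$, and the strategy must eventually switch. The first stage makes up a fraction $\alpha$ of the time elapsed at the switch. Inequality (2) says that, by then, the data are implausible under every model.

To make this precise, fix $\lambda,\lambda'\in I^K$. Let $\mathbb P^t$ be the law of the experiment when rewards come from $\lambda$ up to time $t$ and from $\lambda'$ afterwards. Write $\lambda^{(n)}$ for the model in force in round $n$, and set
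$$\bar\Lambda_s(\mu)=\sum_{n\le s}d\big(\lambda^{(n)}_{A_n},\mu_{A_n}\big).$$

**Lemma 3.** *If the strategy achieves $\Gamma$, then for all $\mu\in\mathcal S$ and $\epsilon>0$,*
$$\lim_{t\to\infty}\mathbb P^t\big(\exists s>t:\ \hat a_s\ne\hat a_{s-1},\ \bar\Lambda_s(\mu)<(\Gamma(\mu)-\epsilon)s\big)=0.$$

**Proof.** Let $\Lambda_s$ be the log-likelihood ratio of $\mathbb P^t$ to $\mathbb P_\mu$ on $\mathcal F_s$. Under $\mathbb P^t$, the process $M_s=\Lambda_s-\bar\Lambda_s(\mu)$ is a martingale. The variances of its increments are bounded by a constant $V$ that depends only on $\lambda,\lambda',\mu$. Kolmogorov's maximal inequality on the blocks $(2^kt,2^{k+1}t]$ gives
$$\mathbb P^t(\exists s>t:M_s>\epsilon s/2)\le\sum_{k\ge0}\frac{2^{k+1}tV}{(\epsilon2^{k}t/2)^2}=\frac{16V}{\epsilon^2t}.$$
A switch at time $s$ implies an error at time $s-1$ or $s$. So for all $s$ larger than a constant independent of $t$,
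$$\mathbb P^t\big(\hat a_s\ne\hat a_{s-1},\ \Lambda_s\le(\Gamma(\mu)-\epsilon/2)s\big)\le e^{(\Gamma(\mu)-\epsilon/2)s}\,\mathbb P_\mu(\hat a_s\ne\hat a_{s-1})\le e^{-\epsilon s/4}.$$
Summing over $s>t$ finishes the proof. ∎

We also use the following fact. If $E_t$ are events whose probabilities do not tend to $0$, and $W_t$ are random points of $\Sigma_K$, then there is a $w\in\Sigma_K$ such that
$$\forall\epsilon>0,\qquad\limsup_{t\to\infty}\ \mathbb P\big(E_t,\ \|W_t-w\|\le\epsilon\big)>0.\tag{3}$$
Otherwise finitely many balls for which this probability tends to $0$ would cover $\Sigma_K$.

**Proof of Theorem 2.** Take a strategy that achieves $\Gamma$, and let
$$V_j=\big\{\lambda\in I^K:\ \mathbb P_\lambda(\hat a_s=j\text{ for all large }s)>0\big\}.$$
By the Borel-Cantelli lemma, $V_j\cap\mathcal S=\{\mu:a^*(\mu)=j\}$. For $\lambda\in V_j$, define $w=w^j(\lambda)$ by applying (3) under $\mathbb P_\lambda$, with $E_t=\{\hat a_t=j\}$ and $W_t=N(t)/t$.

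Let $\lambda'\notin V_j$. The law $\mathbb P^t$ of the infinite trajectory is absolutely continuous with respect to $\mathbb P_{\lambda'}$, since only $t$ rewards are modified. Hence $\mathbb P^t$-almost surely $\hat a_s\ne j$ infinitely often, and on $E_t$ there is a switch after time $t$.

Fix $\epsilon>0$ and a finite set $F\subset\mathcal S$. As $\mathbb P^t=\mathbb P_\lambda$ on $\mathcal F_t$, Lemma 3 and (3) provide a time $t$, a trajectory with $\|N(t)/t-w\|\le\epsilon$, and a switch $s>t$ on this trajectory, such that for all $\mu\in F$,
$$\Gamma(\mu)-\epsilon\ \le\ \frac{\bar\Lambda_s(\mu)}s=\frac ts\,D_{\frac{N(t)}t}(\lambda,\mu)+\Big(1-\frac ts\Big)D_{\frac{N(s)-N(t)}{s-t}}(\lambda',\mu).$$
Letting $\epsilon\to0$ along a subsequence gives a pair $(\alpha,w')$ that satisfies (2) on $F$. Such pairs form a closed subset of the compact set $[0,1]\times\Sigma_K$. By the finite intersection property, one pair satisfies (2) on all of $\mathcal S$.

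Finally, suppose that $\lambda$ belongs to no $V_j$, so that $\lambda\notin\mathcal S$. Under $\mathbb P_\lambda$ there are almost surely infinitely many switches. The same argument, with $\lambda'=\lambda$ and $E_t$ the sure event, gives $\bar w=\alpha w+(1-\alpha)w'$ such that $D_{\bar w}(\lambda,\cdot)\ge\Gamma$ on $\mathcal S$. With these proportions, (2) holds with $\alpha=1$ for every $\lambda'$. Adding all such points to one of the $V_j$ gives sets $U_j$ that cover $I^K$ and have the required properties. ∎

### 2.2 About the Achievable Exponents and the Optimal Rate

The main result of the paper is that there is no other obstruction. Its proof is completed in Section 5.

**Theorem 4.** *In any identification problem, a function $\Gamma:\mathcal S\to(0,\infty)$ is achievable if and only if it satisfies the switching condition.*

When $\mathcal S$ is dense in $I^K$, one may replace each $U_j$ by $U_j\cap\mathcal S$, and there are no sets left to choose. Let $\mathrm{Alt}(\lambda)=\{\lambda'\in\mathcal S:a^*(\lambda')\ne a^*(\lambda)\}$.

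**Corollary 5.** *In best arm identification, and whenever $\mathcal S$ is dense in $I^K$, the function $\Gamma$ is achievable if and only if*
$$\forall\lambda\in\mathcal S\quad\exists w\in\Sigma_K\quad\forall\lambda'\in\mathrm{Alt}(\lambda)\quad\exists(\alpha,w')\in[0,1]\times\Sigma_K\quad\text{such that (2) holds.}$$
*For any $H:\mathcal S\to(0,\infty)$ and $c>0$, the function $c/H$ is achievable if and only if $c\le R^*(H)$.*

The second statement rephrases the first, because the maxima in (1) are maxima of upper semicontinuous functions on compact sets.

In best arm identification, let $\lambda^0$ have at least two maximal coordinates. Letting $\lambda$ and $\lambda'$ tend to $\lambda^0$ with different best arms, and extracting a subsequence, shows that every achievable $\Gamma$ satisfies
$$\exists w\in\Sigma_K\quad\forall\mu\in\mathcal S,\qquad D_w(\lambda^0,\mu)\ge\Gamma(\mu).\tag{4}$$
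The following particular cases are established in Appendix B.

**Two-armed bandits.** For $K=2$, the function $\Gamma$ is achievable if and only if (4) holds at $\lambda^0=(m,m)$ for every $m\in I$. Adding (4) at $(\mu_1,\mu_2)$ and at $(\mu_2,\mu_1)$ gives
$$\frac{\Gamma(\mu_1,\mu_2)+\Gamma(\mu_2,\mu_1)}2\ \le\ I_*(\mu):=\min_m\frac{d(m,\mu_1)+d(m,\mu_2)}2.\tag{5}$$
The right-hand side is the exponent of uniform sampling. So in every exponential family, $I_*$ is the largest achievable function that does not depend on the labels of the arms. This complements the results of Kaufmann et al. (2014) and Wang et al. (2024). For two Bernoulli arms, the best achievable fraction of $T_*^{-1}$ is exactly $R^*(T_*)=1/2$.

**The Gaussian case.** Take unit variances, and let $\Delta(\mu)$ be the gap between the two best arms. Uniform sampling has exponent $\Delta^2/(4K)$. It is known that this can be improved when $K\geq3$ (Imbens et al., 2025; Li and Wan, 2026). A short computation with Corollary 5 shows that the largest factor by which it can be multiplied on all models at once lies between
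$$\frac{2K}{(1+\sqrt{K-1})^2}\qquad\text{and}\qquad2\Big(1-\frac1K\Big).$$
Both bounds tend to $2$ as $K$ grows.

**Finding an odd arm.** Let $\mathcal S$ consist of the $K$ models in which one arm has a known parameter $\theta^1$ and all the others have a known parameter $\theta^0\ne\theta^1$. The answer is the odd arm. Put
$$h(s)=s\,b(\theta^1)+(1-s)\,b(\theta^0)-b\big(s\theta^1+(1-s)\theta^0\big).$$
The largest achievable constant exponent is
$$\max\Big\{\max_{0\le s\le1/K}h(s),\ \max_{0\le s\le1/(K-1)}\min\big(h(s),\,h((K-1)s)\big)\Big\}.\tag{6}$$

## 3. The Separate-and-Sample Strategy

The strategy does not track proportions of draws. It works with weighted geometric means of the likelihoods, and keeps a potential function under control whatever the data are. Geometric means of likelihoods are classical in coding with feedback (Berlekamp, 1964). The potential argument is in the spirit of approachability (Blackwell, 1956) and of following the regularized leader (Shalev-Shwartz, 2012). Online learning was used for fixed-confidence exploration by Degenne et al. (2019). The difficulty here is that the target is not convex, and it is resolved by the sets that we now construct.

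### 3.1 Separating the Answers

Let $\Omega=\Theta^K\times\mathbb R^K$. For $z=(\theta,\beta)\in\Omega$, define the linear function
$$L_t(z)=\sum_{s\le t}\big(\theta_{A_s}X_s-\beta_{A_s}\big).$$
A model $\mu\in\mathcal S$ is represented by the point $z(\mu)$ with coordinates $\theta_a=\theta(\mu_a)$ and $\beta_a=b(\theta_a)-\Gamma(\mu)$. Thus $L_t(z(\mu))$ is the log-likelihood of $\mu$ plus $t\Gamma(\mu)$. Let $Z$ be the closure in $\Omega$ of the convex hull of these points, and let
$$B=\{z\in Z:\ \beta_a<b(\theta_a)\text{ for all }a\}.$$
Drawing arm $a$ multiplies the total mass of $e^{L_t(z)}$ by $e^{b(\theta_a)-\beta_a}$. So $B$ is the set of points whose mass grows whichever arm is drawn. It is open in $Z$.

**Definition 6.** A *separating family* is a family $(C_j)_{j\in\mathcal J}$ of convex subsets of $Z$, closed in $\Omega$, such that:

- (a) $z(\mu)\in C_j$ whenever $a^*(\mu)\ne j$;
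- (b) $C_j\cap B$ is open in $Z$ for every $j$;
- (c) no point of $B$ belongs to all the $C_j$.

For $\lambda\in I^K$ and $z\in\Omega$, set
$$\ell_a(\lambda,z)=d\big(\lambda_a,\dot b(\theta_a)\big)+\beta_a-b(\theta_a).$$
The terms $b(\theta_a)$ cancel, so $\ell_a(\lambda,\cdot)$ is *affine*. Moreover $\ell_a(\lambda,z(\mu))=d(\lambda_a,\mu_a)-\Gamma(\mu)$.

**Lemma 7.** *Under the switching condition, the following sets form a separating family:*
$$C_j=\Big\{z\in Z:\ \sum_aw^j_a(\lambda)\,\ell_a(\lambda,z)\ge0\ \text{ for all }\lambda\in U_j\Big\}.$$

**Proof.** These sets are convex and closed. Let $\lambda\in U_j$ and $\lambda'\in U\setminus U_j$. Inequality (2) states that
$$\alpha\sum_aw^j_a(\lambda)\,\ell_a(\lambda,z)+(1-\alpha)\sum_aw'_a\,\ell_a(\lambda',z)\ \ge\ 0\tag{7}$$
at every point $z=z(\mu)$. The left-hand side is affine in $z$, so (7) holds on all of $Z$.

Call $\lambda'\in U$ a *witness* of $z\in Z$ if $\ell_a(\lambda',z)<0$ for all $a$. We claim that, for such a witness and every $j$,
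$$z\in C_j\iff\lambda'\notin U_j.\tag{8}$$
If $\lambda'\in U_j$, the constraint of $C_j$ indexed by $\lambda'$ is violated. If $\lambda'\notin U_j$, take any $\lambda\in U_j$. The second sum in (7) is negative, which forces $\alpha>0$ and the first sum to be nonnegative. Hence $z\in C_j$.

Every $z\in B$ has a witness. Indeed, the continuous functions $\ell_a(\cdot,z)$ are all negative at $(\dot b(\theta_1),\dots,\dot b(\theta_K))$, and $U$ is dense. A witness of $z$ is also a witness of all nearby points of $Z$, so (8) gives (b). A witness lies in some $U_j$, so (8) gives (c). Finally, $\mu$ is a witness of $z(\mu)$, and $\mu\notin U_j$ when $j\ne a^*(\mu)$. This gives (a). ∎

### 3.2 Decision Rule and Sampling Rule

Let $(C_j)$ be any separating family. Each $C_j$ is nonempty by (a). We use the penalty and the weights
$$\Phi(z)=\sum_{a=1}^K\Big(r(\theta_a)+\frac{\beta_a^2}2\Big),\qquad\kappa_t=4(t+1)^{2/3}.$$
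The function $r\ge0$, chosen in Section 4, is strongly convex and tends to infinity at both ends of $\Theta$. Hence $f_t=L_t-\kappa_t\Phi$ is strongly concave and has compact superlevel sets in $\Omega$. On every nonempty closed convex subset of $\Omega$ it has a unique maximizer, which depends continuously on the coefficients of $L_t$.

At each time $t\ge0$, Separate-and-Sample proceeds as follows, breaking ties by the smallest index.

- **Decision rule.** Compute $\psi_j(t)=\max_{z\in C_j}f_t(z)$ for each $j$, and recommend $\hat a_t\in\operatorname{argmin}_j\psi_j(t)$.
- **Sampling rule.** Let $z^t=(\theta^t,\beta^t)$ maximize $f_t$ on $C_{\hat a_t}$, and draw $A_{t+1}\in\operatorname{argmax}_a\big(\beta^t_a-b(\theta^t_a)\big)$.

One may view $C_j$ as a convex enlargement of the set of models for which $j$ is wrong. The decision rule picks the answer whose best challenger is weakest. The next lemma shows that some arm always keeps the mass of this challenger from growing.

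**Lemma 8.** *For all $t$ and all observations, the arm $a=A_{t+1}$ satisfies $\beta^t_a\ge b(\theta^t_a)$.*

**Proof.** We must show that $z^t\notin B$. Suppose that $z^t\in B$. By (b), $C_{\hat a_t}$ contains a neighbourhood of $z^t$ in $Z$. Then $z^t$ is a local maximizer of $f_t$ on the convex set $Z$, hence its unique global maximizer. By (c), there is a $j$ with $z^t\notin C_j$. For this $j$ we get $\psi_j(t)<f_t(z^t)=\psi_{\hat a_t}(t)$, which contradicts the choice of $\hat a_t$. ∎

## 4. Choosing the Penalty

Write $\rho(u,\theta)=r(u)-r(\theta)-r'(\theta)(u-\theta)$ for the Bregman divergence of $r$. The penalty must prevent one observation from moving the challenger too much. Since $\theta^t$ may approach the boundary of $\Theta$ and the rewards may be unbounded, we need a bound that is uniform in $\theta$. The next lemma is proved in Appendix A, and we use its function $r$ from now on.

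**Lemma 9.** *There is a $C^2$ function $r:\Theta\to[0,\infty)$, depending only on the exponential family, such that $r''\ge2$, $r$ tends to infinity at both ends of $\Theta$, and for all $\kappa\ge4$ and $\theta\in\Theta$,*
$$\int\sup_{u\in\Theta}e^{(u-\theta)x-\kappa\rho(u,\theta)}\ e^{\theta x-b(\theta)}\,\xi(dx)\ \le\ 1+\frac6{\sqrt\kappa}.$$

## 5. Error Probability Analysis

We first prove a bound that holds at every time, and then deduce the optimality of the strategy.

### 5.1 Non-asymptotic Upper Bound

**Theorem 10.** *Run with any separating family, Separate-and-Sample satisfies, for all $\mu\in\mathcal S$ and $t\ge1$,*
$$\mathbb P_\mu\big(\hat a_t\ne a^*(\mu)\big)\ \le\ \exp\Big(-t\,\Gamma(\mu)+\big(6+4\Phi(z(\mu))\big)(t+1)^{2/3}\Big).$$

**Proof.** The strategy is deterministic, so $\psi(t)=\min_j\psi_j(t)$ is a function of the rewards $x_1,\dots,x_t$. We bound the integral of $e^{\psi(t)}$ with respect to $\xi^{\otimes t}$.

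Fix $x_1,\dots,x_t$, and write $j=\hat a_t$, $a=A_{t+1}$ and $\kappa=\kappa_t$. Since $z^t$ maximizes $f_t$ on the convex set $C_j$, we have $\nabla f_t(z^t)\cdot(z-z^t)\le0$ for $z\in C_j$. Expand $f_t$ around $z^t$ and drop the Bregman terms of the other arms. This gives
$$\forall z\in C_j,\qquad f_t(z)\le\psi(t)-\kappa\,\rho(\theta_a,\theta^t_a)-\frac\kappa2(\beta_a-\beta^t_a)^2.$$
Let $x$ be the next reward. As $\Phi\ge0$ and $\kappa_{t+1}\geq\kappa$, we have $f_{t+1}(z)\le f_t(z)+\theta_ax-\beta_a$. Therefore
$$\begin{aligned}\psi(t+1)\le\psi_j(t+1)&\le\psi(t)+\sup_{u\in\Theta}\big[ux-\kappa\rho(u,\theta^t_a)\big]+\sup_{\beta\in\mathbb R}\Big[-\beta-\frac\kappa2(\beta-\beta^t_a)^2\Big]\\&=\psi(t)+\theta^t_ax-\beta^t_a+\frac1{2\kappa}+\sup_{u\in\Theta}\big[(u-\theta^t_a)x-\kappa\rho(u,\theta^t_a)\big].\end{aligned}$$
By Lemma 8, $-\beta^t_a\le-b(\theta^t_a)$. Lemma 9 then yields
$$\int e^{\psi(t+1)}\,\xi(dx)\ \le\ e^{\psi(t)}\,e^{1/(2\kappa)}\Big(1+\frac6{\sqrt\kappa}\Big)\ \le\ e^{\psi(t)+7/\sqrt\kappa}.$$
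Since $\psi(0)\le0$, induction gives
$$\int e^{\psi(t)}\,d\xi^{\otimes t}\ \le\ \exp\Big(\frac72\sum_{s=1}^ts^{-1/3}\Big)\ \le\ e^{6t^{2/3}}.\tag{9}$$

Under $\mathbb P_\mu$, the rewards have density $\exp\big(L_t(z(\mu))-t\Gamma(\mu)\big)$ with respect to $\xi^{\otimes t}$. On the event $\{\hat a_t\ne a^*(\mu)\}$, property (a) gives $z(\mu)\in C_{\hat a_t}$, and hence
$$L_t(z(\mu))\le\psi(t)+\kappa_t\Phi(z(\mu)).$$
Integrating the density over this event and using (9) proves the theorem. ∎

**Remark 11.** For Bernoulli arms one can take $r(u)=u^2/2$, for which the supremum in Lemma 9 is at most $e^{1/(2\kappa)}$. With $\kappa_t=\sqrt{t+1}$, the remainder in Theorem 10 becomes $(2+\Phi(z(\mu)))\sqrt{t+1}$. The same choice works for arms with arbitrary full-support laws on a finite alphabet, where $x$ is an indicator vector and $\theta x$ is a scalar product. No other step in the proof of Theorem 4 uses that $\theta$ is a scalar, so the theorem holds for these arms too.

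### 5.2 Optimality

**Proof of Theorem 4.** If $\Gamma$ is achievable, it satisfies the switching condition by Theorem 2. The switching condition gives a separating family by Lemma 7. A separating family makes $\Gamma$ achievable by Theorem 10. The three properties are therefore equivalent. ∎

Call a strategy *admissible* if no anytime strategy has an exponent at least as large on all models and strictly larger on one.

**Corollary 12.** *In best arm identification, every achievable function is achieved by an admissible Separate-and-Sample strategy.*

**Proof.** The families $\big(w(\lambda),\alpha(\lambda,\lambda'),w'(\lambda,\lambda')\big)$ of Corollary 5 range over a compact product space. Those that satisfy (2) for a given $\Gamma$ form a closed subset, which shrinks as $\Gamma$ grows. For any totally ordered set of achievable functions, one family therefore works for all of them. Their supremum is then finite and achievable.

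By Zorn's lemma, any achievable $\Gamma$ lies below a maximal achievable $\bar\Gamma$. If some strategy had an exponent at least $\bar\Gamma$ everywhere and larger at one point, then $\bar\Gamma$ could be increased at that point. So Separate-and-Sample run with $\bar\Gamma$ is admissible. ∎

## 6. Discussion: the Value of Knowing the Budget

Following Komiyama et al. (2022), say that $\Gamma$ satisfies the *one-shot condition* if for every $\lambda\in I^K$ there are an answer $j(\lambda)$ and proportions $w(\lambda)$ such that
$$D_{w(\lambda)}(\lambda,\mu)\ge\Gamma(\mu)\qquad\text{whenever }a^*(\mu)\ne j(\lambda).$$
This condition is necessary when the budget is known. They proved this for best arm identification, and Appendix C recalls the argument for general problems.

**Proposition 13.**

1. *In any identification problem, if $\Gamma$ satisfies the one-shot condition, then $\Gamma/2$ is achievable with an unknown budget.*
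2. *For two Bernoulli arms and any $c>1/2$, there is a function $\Gamma$ achievable with a known budget such that $c\,\Gamma$ is not achievable with an unknown budget.*
3. *For three Gaussian arms, there is a positive continuous function that satisfies the one-shot condition and is not achievable even with a known budget.*

For the first statement, take $U_j=\{\lambda:j(\lambda)=j\}$, $w=w(\lambda)$, $w'=w(\lambda')$ and $\alpha=1/2$. Since $\Gamma>0$, we have $j(\mu)=a^*(\mu)$ on $\mathcal S$. Since $j(\lambda)\neq j(\lambda')$, one of these two answers is wrong for any given $\mu$, and (2) holds for $\Gamma/2$. The other two statements are proved in Appendix C.

The factor $1/2$ was obtained for best arm identification, up to an arbitrarily small loss, by Komiyama et al. (2026). Here it holds in every problem, and it cannot be improved for anytime strategies. The third statement shows that the one-shot bound is not tight in general.

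## 7. Conclusion

We have characterized the error exponents of anytime identification in exponential family bandits. A function is achievable exactly when it passes a test with one change point, and a single family of strategies achieves all such functions.

Two questions are not settled here. First, for a known budget our condition is sufficient, but it is necessary only up to the factor 2. We do not know whether a game with a bounded number of stages describes that setting exactly. Second, the programs solved by Separate-and-Sample are convex and have $2K$ variables, but they may have infinitely many constraints. We make no general claim about their computational cost or about that of evaluating (1). It would be useful to find explicit separating families for more problems, as Appendix B does for two arms and for the odd arm.

## Appendix A. Construction of the Penalty

We prove Lemma 9. Write $\mathbb E_u$ for the expectation over one reward $X$ with parameter $u$. Let $\sigma$ be a primitive of
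$$\sigma'(u)=1+\sqrt{\ddot b(u)+\dot b(u)^2}+\frac1{\operatorname{dist}(u,\partial\Theta)},$$
where the last term is $0$ if $\Theta=\mathbb R$. Then $\sigma$ is an increasing bijection from $\Theta$ onto $\mathbb R$, and $\sigma'(u)\ge\mathbb E_u|X|\ge|\dot b(u)|$. Fix $\theta_0\in\Theta$, and define $r$ by $r(\theta_0)=r'(\theta_0)=0$ and
$$r''(u)=2\max\big\{\sigma'(v)^2:\ |\sigma(v)-\sigma(u)|\le1\big\}.$$
This function is continuous and at least $2$.

**A lower bound on $\rho$.** Let $s=|\sigma(u)-\sigma(\theta)|$. If $s\le1$, let $M$ be the maximum of $\sigma'$ between $\theta$ and $u$. Then $r''\ge2M^2$ on this segment, so $\rho(u,\theta)\ge M^2(u-\theta)^2\ge s^2$. Next, for $v$ between $\theta$ and $u$,
$$\rho(u,\theta)=\rho(u,v)+\rho(v,\theta)+\big(r'(v)-r'(\theta)\big)(u-v)\ \ge\ \rho(u,v)+\rho(v,\theta).$$
If $s>1$, cut the segment into $n=\lceil s\rceil$ pieces of equal $\sigma$-length. This gives $\rho(u,\theta)\ge s^2/n\ge s/2$. In all cases,
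$$\rho(u,\theta)\ge\min(s^2,s/2).$$
In particular $r=\rho(\cdot,\theta_0)$ tends to infinity at both ends of $\Theta$.

**The integral.** For all $u$ and $x$, we have $e^{(u-\theta)x}\le1+\big|\int_\theta^u|x|e^{(v-\theta)x}dv\big|$. Since $0\le\rho(v,\theta)\le\rho(u,\theta)$ for $v$ between $\theta$ and $u$,
$$\sup_ue^{(u-\theta)x-\kappa\rho(u,\theta)}\ \le\ 1+\int_\Theta|x|\,e^{(v-\theta)x-\kappa\rho(v,\theta)}\,dv.$$
Moreover,
$$\mathbb E_\theta\big[|X|e^{(v-\theta)X}\big]=e^{b(v)-b(\theta)}\,\mathbb E_v|X|\ \le\ e^{|\sigma(v)-\sigma(\theta)|}\,\sigma'(v).$$
By Fubini's theorem and the change of variable $s=|\sigma(v)-\sigma(\theta)|$, the integral in Lemma 9 is at most
$$1+2\int_0^\infty e^{s-\kappa\min(s^2,\,s/2)}ds\ \le\ 1+2\sqrt e\int_0^{1/2}e^{-\kappa s^2}ds+2\int_{1/2}^\infty e^{-\kappa s/4}ds\ \le\ 1+\frac{\sqrt{e\pi}+4e^{-1/2}}{\sqrt\kappa},$$
where we used $\kappa\ge4$. The last numerator is smaller than $6$. ∎

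## Appendix B. Particular Cases

### B.1 Two-armed bandits

Necessity is (4). Conversely, assume (4) at every $(m,m)$, and let
$$C_1=\{z\in Z:\theta_1\le\theta_2\},\qquad C_2=\{z\in Z:\theta_2\le\theta_1\}.$$
Property (a) is clear. Let $z\in Z$ satisfy $\theta_1=\theta_2$, put $m=\dot b(\theta_1)$, and take $w$ from (4). The affine function $\sum_aw_a\ell_a((m,m),\cdot)$ is nonnegative at every $z(\mu)$, hence on $Z$. Its value at $z$ is $\sum_aw_a(\beta_a-b(\theta_a))$, so $z\notin B$. Thus $\theta_1\ne\theta_2$ on $B$, which gives (b) and (c). By Theorem 10, $\Gamma$ is achievable.

For two arms, $T_*(\mu)^{-1}=\max_w\inf_mD_w((m,m),\mu)\le2I_*(\mu)$. As $I_*$ is achievable, $R^*(T_*)\ge1/2$. For Bernoulli means $(p,q)$ and $w_1,w_2>0$,
$$\inf_mD_w\big((m,m),(p,q)\big)=-\log\big(p^{w_1}q^{w_2}+(1-p)^{w_1}(1-q)^{w_2}\big)\ \xrightarrow[q\to0]{}\ w_1\log\frac1{1-p}.\tag{10}$$
Comparing $w_1=1/2$ with $w_1$ close to $1$ shows that $I_*T_*\to1/2$ as $q\to0$. Since $T_*$ is symmetric, (5) gives $R^*(T_*)\le1/2$.

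### B.2 The Gaussian case

Let $k=\sqrt{K-1}$ and $c=(1+k)^{-2}$. For $\lambda\in\mathcal S$ with best arm $i$, use the square-root allocation of Dunnett (1955): $w_i=1/(1+k)$, and $w_a=1/(k+k^2)$ for $a\ne i$. Then $1/w_i+1/w_a=1/c$, and the Cauchy-Schwarz inequality gives
$$2D_w(\lambda,\mu)\ge c\,\big((\mu_i-\mu_a)-(\lambda_i-\lambda_a)\big)^2\qquad(a\ne i).$$
If $a^*(\mu)\ne i$, take $a=a^*(\mu)$: the right-hand side is at least $c(\Delta(\mu)+\Delta(\lambda))^2$. If $a^*(\mu)=i$, take a second best arm of $\lambda$: it is at least $c(\Delta(\mu)-\Delta(\lambda))_+^2$. Hence
$$2D_w(\lambda,\mu)\ge c\,\big(\Delta(\mu)^2\pm2\Delta(\mu)\Delta(\lambda)\big),$$
with the minus sign only when $a^*(\mu)=a^*(\lambda)$.

For $\lambda'\in\mathrm{Alt}(\lambda)$, let $w'$ be its square-root allocation, and choose $\alpha$ with $\alpha\Delta(\lambda)=(1-\alpha)\Delta(\lambda')$. For each $\mu$, at most one of the two bounds has a minus sign. So (2) holds with $\Gamma=c\Delta^2/2$, which is $2Kc$ times the exponent of uniform sampling.

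Conversely, suppose that $\gamma\Delta^2$ is achievable. Apply (4) at $\lambda^0=0$ to the models $e_a-\frac1K(1,\dots,1)$, where $(e_a)$ is the canonical basis, and average over $a$. This gives $\gamma\le(K-1)/(2K^2)$, that is, $4K\gamma\le2(1-1/K)$.

### B.3 Finding an odd arm

Let $\Gamma>0$ be constant. By Section 5.2, it is achievable if and only if a separating family exists. In barycentric coordinates $\pi$, the set $Z$ is the simplex $\Sigma_K$, the models are its vertices $e_i$, and $\beta_a-b(\theta_a)=h(\pi_a)-\Gamma$. A set $C_j$ of a separating family contains every connected subset of $B$ that it meets, because $C_j\cap B$ is both open and closed in $B$.

If $\Gamma>\max h$, then $B=Z$ is connected and no separating family exists. Otherwise, since $h$ is concave and vanishes at $0$ and $1$, we have $\{h\ge\Gamma\}=[s_1,s_2]\subset(0,1)$. Then $B$ is the set of points with no coordinate in $[s_1,s_2]$. There are three cases.

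*Case $s_1\le1/K$.* The sets $C_j=\{\pi_j\le s_1\}$ are separating. Indeed, a point of $B$ has no coordinate equal to $s_1$, and its largest coordinate exceeds $s_1$.

*Case $s_1>1/K$ and $s_2\ge(K-1)s_1$.* Here $s_2>1/2$. Let $\pi\in B$. If some coordinate exceeds $s_2$, then all the others are below $1-s_2$. Otherwise all coordinates are below $s_1$, and then all of them exceed $1-(K-1)s_1\ge1-s_2$. In both situations no coordinate equals $1-s_2$, and at least one exceeds it. So the sets $C_j=\{\pi_j\le1-s_2\}$ are separating.

*Case $s_1>1/K$ and $s_2<(K-1)s_1$.* Choose $u>0$ with $1-(K-1)s_1<u<\min(s_1,1-s_2)$, and suppose that $(C_j)$ is separating. For $i\ne j$, the segment from $e_i$ to $(1-u)e_i+ue_j$ lies in $B$, hence in $C_j$. By convexity, the average of these endpoints over $i\ne j$ lies in $C_j$. It also lies in the convex set $O=\{\pi:\pi_a<s_1\text{ for all }a\}\subset B$. Hence $O\subset C_j$ for every $j$, which contradicts (c).

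Thus $\Gamma$ is achievable if and only if $\Gamma\le\max h$ and either $s_1\le1/K$ or $s_2\ge(K-1)s_1$. This is (6). ∎

## Appendix C. Known Budget

Consider a sequence of strategies, indexed by the budget $T$, that achieves $\Gamma$. Draw the rewards from one fixed model, or from two fixed models in succession, and use the notation of Lemma 3. We use the following change of distribution.

($\ast$) *If the events $E_T\subset\{\hat a_T\ne a^*(\mu),\ \bar\Lambda_T(\mu)\le cT\}$ have probabilities that do not tend to $0$, then $\Gamma(\mu)\le c$.*

Indeed, $\mathbb P(M_T>\epsilon T)\to0$ by Chebyshev's inequality, and $\mathbb P_\mu(E_T)\ge e^{-(c+\epsilon)T}\,\mathbb P(E_T,\ M_T\le\epsilon T)$.

The necessity of the one-shot condition follows. Choose $j(\lambda)$ such that $\mathbb P_\lambda(\hat a_T=j(\lambda))$ does not tend to $0$, choose $w(\lambda)$ by (3), and apply ($\ast$).

### C.1 Proof of Proposition 13, statement 2

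Fix $0<q<\eta<p<1$ with $\eta<1/3$, and consider the following strategy. In a first phase, draw each arm $\lfloor\eta T\rfloor$ times. Call $i$ the empirical leader and $k$ the other arm. In a second phase, spend the remaining budget on $k$. Recommend $k$ if its second-phase mean exceeds $\eta$ and the first-phase mean of $i$ does not. Otherwise recommend $i$.

In any model, an error requires that a first- or second-phase mean of the worse arm be at least the first-phase mean of the better arm. By Hoeffding's inequality, the exponent is positive everywhere.

In the models $(p,q)$ and $(q,p)$, an error requires one of two events. Either a first- or second-phase mean of the $q$-arm exceeds $\eta$, or the second-phase mean of the $p$-arm is at most $\eta$. By Chernoff's bound, the exponent in both models is at least
$$\min\big(\eta\,d(\eta,q),\ (1-2\eta)\,d(\eta,p)\big).$$
As $q\to0$ and then $\eta\to0$, this tends to $\log\frac1{1-p}$. By (10), $I_*(p,q)$ tends to half of this value. So for $c>1/2$ and suitable $\eta$ and $q$, the strategy achieves a function $\Gamma$ such that $c\,\Gamma$ violates (5). ∎

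### C.2 Proof of Proposition 13, statement 3

Take unit variances, and consider the three models $e_1,e_2,e_3$. The example is inspired by the three-codeword bound of Berlekamp (1964).

**The one-shot condition.** For $\lambda\in\mathbb R^3$, let $j(\lambda)$ be a maximal coordinate, say $j(\lambda)=1$. We first find $v\in\Sigma_3$ such that $D_v(\lambda,e_2)$ and $D_v(\lambda,e_3)$ are at least $1/8$.

- If $\lambda_1\ge1/2$, take $v=(1,0,0)$.
- Otherwise $\lambda_2,\lambda_3<1/2$. Take $v_1=0$ and $v_2(1-2\lambda_2)=v_3(1-2\lambda_3)$. The two divergences are then equal, and their sum is at least $1/4$ because $x^2+(1-x)^2\ge1/2$.

Fix $0<\epsilon<1/24$, let $w(\lambda)=(1-\epsilon)v+\epsilon(\frac13,\frac13,\frac13)$, and define
$$\Gamma(\mu)=\inf\big\{D_{w(\lambda)}(\lambda,\mu):\ j(\lambda)\ne a^*(\mu)\big\}.$$
This function satisfies the one-shot condition, and $\Gamma\ge\epsilon\Delta^2/12>0$. It is continuous on $\mathcal S$, because $\sqrt\Gamma$ is locally an infimum of $1$-Lipschitz functions. Moreover $\Gamma(e_j)\ge(1-\epsilon)/8>23/192$ for $j=1,2,3$.

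**No strategy achieves $\Gamma$.** Draw the first $\lfloor T/2\rfloor$ rewards from $\lambda=(\frac13,\frac13,\frac13)$. Let $w$ be given by (3) for the proportions of draws in this first half. Relabel the arms so that $w_1\le w_2\le w_3$, and put
$$c_j=\tfrac12D_w(\lambda,e_j)=\tfrac1{36}+\tfrac{w_j}{12},\qquad\delta=c_2-c_1.$$
Then $c_1+c_2\le1/9$ and $0\le\delta\le1/24$.

Draw the remaining rewards from $\lambda'=(\frac12-2\delta,\ \frac12+2\delta,\ 0)$. Whichever arm is chosen, each of these rounds adds at most $(\frac12+2\delta)^2/2$ to $\bar\Lambda_T(e_1)$, and at most $(\frac12-2\delta)^2/2$ to $\bar\Lambda_T(e_2)$. Consider the event that the first-half proportions are close to $w$, whose probability does not tend to $0$. On this event, up to an arbitrarily small error, both $\bar\Lambda_T(e_1)/T$ and $\bar\Lambda_T(e_2)/T$ are at most
$$\frac{c_1+c_2}2+\frac1{16}+\delta^2\ \le\ \frac1{18}+\frac1{16}+\frac1{576}=\frac{23}{192}.$$
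The final decision is wrong for $e_1$ or for $e_2$. If $\Gamma$ were achieved, ($\ast$) would give $\min(\Gamma(e_1),\Gamma(e_2))\le23/192$, a contradiction. ∎
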